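\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=24mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\one}{\boldsymbol 1}

\title{Quantum Riemannian geometries on graphs over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Majid showed that every quantum Levi-Civita connection (QLC) on a connected graph over $\F_2$ is of one of two types, Eulerian or co-Eulerian. We extend his classification to arbitrary fields and metrics. The braiding of a QLC is given by one scalar on each arrow. Apart from paths and cycles, these scalars are all zero or all nonzero, for the Euclidean metric on any graph and for any metric on a graph without isolated squares. Neither exception can be removed. We show that deciding whether a graph admits a quantum Riemannian geometry is NP-complete over every finite field other than $\F_2$. Nevertheless, the proportion of connected graphs of order $n$ that admit one over $\F_{p^r}$ is asymptotic to an explicit constant times $(1-p^{-r})^n$. We also prove three asymptotic statements predicted by Majid over $\F_2$: there are two $*$-preserving QLCs per Eulerian graph, almost all QLCs are $*$-preserving, and half of the co-Eulerian graphs of even order are Eulerian.
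\end{abstract}
\maketitle

\section{Introduction}

A quantum Riemannian geometry (QRG) on a graph consists of a metric, which assigns a nonzero scalar $g_{xy}$ to each arrow, and a quantum Levi-Civita connection (QLC) for it \cite{BegMa,Ma:gra}. The connection is encoded by two bimodule maps, a braiding $\sigma$ and a map $\alpha$. The equations for $\sigma$ are quadratic and often have no solution. Over $\C$, the trees that admit a $*$-preserving solution with positive metric ratios are the finite and affine Dynkin trees \cite{Ma:tre}. General connected graphs were treated by Majid \cite{Ma:F2} over $\F_2$, where the metric is unique. He found exactly two possible braidings, one when all degrees are even (Eulerian) and one when all codegrees are even (co-Eulerian).

Here we allow any field $k$ and any metric, keeping the calculus $\Omega_{\min}$. Call a metric \emph{locally conformal} if $g_{yx}=g_{yz}$ whenever $x,y,z$ are consecutive on a four-cycle. Call a four-cycle an \emph{isolated square} if both of its pairs of opposite vertices have codegree exactly two. For a connected graph $G$, our main results (Theorems~\ref{thm:sigma}, \ref{thm:alpha}, \ref{thm:types} and~\ref{thm:NP}) are as follows.

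\begin{enumerate}
\item For every metric, a QLC braiding has the form $\sigma_q$ for a unique function $q$ on arrows, subject to explicit local equations. The compatible $\alpha$ form a vector space, with one basis vector for each balanced component of Majid's graph $D(G)$ of arrows in triangles.
\item The \emph{Eulerian} braiding $q=0$ occurs exactly when $g$ is locally conformal and $\sum_{y}g_{xy}/g_{yx}=-2$ at every vertex $x$. For $g_{xy}=1/f_x$, this says that $f$ is an adjacency eigenvector with eigenvalue $-2$.
\item If $g$ is locally conformal and $G$ is not a path or cycle, every other QLC braiding is \emph{co-Eulerian}, meaning that $q$ is nowhere zero. It then satisfies a weighted codegree equation. Local conformality holds for the Euclidean metric and is forced when $G$ has no isolated square.
\item For every finite field $k\neq\F_2$, it is NP-complete to decide whether $G$ admits a QRG over $k$.
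\end{enumerate}

Statements (1)--(3) reduce to \cite[Theorems 3.2 and 3.5]{Ma:F2} when $k=\F_2$. By (4), no other finite field has an efficient existence test like Majid's parity test, unless $\mathrm P=\mathrm{NP}$. Isolated squares do produce further geometries: over $\C$, the prism on any regular graph has a $*$-preserving QLC for a positive edge-symmetric metric, and this QLC is of neither type (Proposition~\ref{prop:prism}).

The classification is precise enough to count with. Let $P_n(k)$ be the proportion of isomorphism classes of connected graphs of order $n$ that admit a QRG over $k$, with any metric. Theorem~\ref{thm:prob} gives
\begin{equation}\label{eq:prob}
P_n(\F_{p^r})\sim\frac{\gamma\,(1-p^{-r})^n}{(p-1)(p^2-1)\cdots(p^r-1)},\qquad
\gamma=\begin{cases}2^r&p=2,\\ 1&p\text{ odd},\end{cases}
\end{equation}
extending Majid's $P_n(\F_2)\sim2^{1-n}$. Section~\ref{sec:F2} returns to $\F_2$. There we prove \cite[Conjecture 6.6]{Ma:F2} on the number of $*$-preserving QLCs, together with the two further asymptotic predictions in the abstract of that paper (Theorems~\ref{thm:count} and~\ref{thm:half}).

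A parametrisation by one scalar per arrow was found for $*$-preserving connections over $\C$ by Beggs and Majid \cite{BegMa:gra}; see also \cite[Lemma 2.1]{Ma:tre}. Theorem~\ref{thm:sigma} is a common generalisation of this and of the first step in the proof of \cite[Theorem 3.2]{Ma:F2}. The arXiv record of \cite{Ma:F2} is also listed under a later title referring to characteristic $p$. We have seen only the text over $\F_2$, and claim no priority for statements in characteristic $p$ that a later text may contain.

Some questions are not settled here. We solve the co-Eulerian equations in closed form for graphs of minimum degree at least three without four-cycles, and reduce them to vertex data for almost all graphs, but in general they remain equations. We do not list the graphs admitting positive QRGs over $\C$, and we do not resolve the odd-order flatness conjecture of \cite{Ma:F2}.

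\section{Preliminaries on graph QRGs}

We use the conventions of \cite[Section 2]{Ma:F2}.

\subsection{The graph calculus}
Graphs $G=(V,E)$ are finite, simple and bidirected, with adjacency matrix $A$. In Sections~\ref{sec:class} and~\ref{sec:NP}, $G$ is connected and has at least two vertices. Write $N(x)$ for the set of neighbours of $x$, and
\[
N_{xz}=N(x)\cap N(z),\qquad m_{xz}=|N_{xz}|.
\]
The space $\Omega^1$ has a basis of arrows $\omega_{xy}$, whose sum is $\theta$. Tensor products are over the function algebra $k(V)$, so $\Omega^1\otimes\Omega^1$ has a basis of two-paths $\omega_{xyz}$, where $x=z$ is allowed. For $\Omega_{\min}$, the kernel of the wedge product is spanned by the sums $P_{xz}=\sum_{y\in N_{xz}}\omega_{xyz}$.

\subsection{Metrics and connections}
A metric is $g=\sum_{x\to y}g_{xy}\omega_{xyx}$ with $g_{xy}\in k^\times$. It is \emph{edge-symmetric} if $g_{xy}=g_{yx}$, and \emph{Euclidean} if all $g_{xy}=1$. Bimodule connections have the form
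\[
\nabla\omega=\theta\otimes\omega-\sigma(\omega\otimes\theta)+\alpha(\omega)
\]
for bimodule maps $\sigma$ and $\alpha$ \cite{Ma:gra}. Torsion-freeness is $\wedge(\id+\sigma)=0$ and $\wedge\alpha=0$. Since bimodule maps preserve endpoints, it says that
\begin{equation}\label{eq:tor}
\sigma(\omega_{xyz})=-\omega_{xyz}+L_{xyz}P_{xz},\qquad \alpha(\omega_{xy})=a_{xy}P_{xy},
\end{equation}
with scalars $L_{xyz}$ on two-paths and $a_{xy}$ on arrows in triangles. A QLC must also obey $\nabla g=0$. Separating three-paths with distinct and with equal endpoints, this becomes
\begin{equation}\label{eq:met}
\sigma_{12}\sigma_{23}(g\otimes\theta)=\theta\otimes g,\qquad
(\alpha\otimes\id)g+\sigma_{12}(\id\otimes\alpha)g=0.
\end{equation}
A map $\sigma$ as in \eqref{eq:tor} that solves the first equation is a \emph{QLC braiding}. It always gives a QLC with $\alpha=0$.

In statements about $*$, the field has an involution, possibly trivial, which fixes all $g_{xy}$. Then $\omega_{xy}^*=-\omega_{yx}$ and $\dagger\omega_{xyz}=\omega_{zyx}$, extended antilinearly. The braiding is \emph{$*$-compatible} if $(\dagger\sigma)^2=\id$. The connection is \emph{$*$-preserving} if in addition $\sigma\dagger\alpha=\alpha*$.

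\subsection{Triangle components}
The graph $D(G)$ has the arrows in triangles as vertices, with $xz$ joined to $yx$ for each ordered triangle $(x,y,z)$. The graph $D_*(G)$ has the edges in triangles as vertices, joined when they share a triangle. Their numbers of components $d$ and $d^*$ satisfy $d^*\le d\le2d^*$ \cite[Theorem 3.8]{Ma:F2}.

\section{Classification of QRGs over a field}\label{sec:class}

In this section $k$ and $g$ are arbitrary.

\subsection{Moduli of braidings}
For a function $q$ from arrows to $k$, put
\begin{equation}\label{eq:L}
L_{xyz}=\frac{q_{yz}+g_{yx}-g_{yz}-\delta_{xz}g_{xy}}{g_{yx}},\qquad
L'_{xyz}=\frac{q_{xy}+g_{yz}-g_{yx}-\delta_{xz}g_{xy}}{g_{yz}}.
\end{equation}
Let $\sigma_q$ be given by \eqref{eq:tor} with these $L_{xyz}$. For any $\sigma$ of the form \eqref{eq:tor} we write
\[
t_{xz}=\sum_{y\in N_{xz}}L_{xyz}-1,\qquad\text{so that}\qquad \sigma(P_{xz})=t_{xz}P_{xz}.
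\]

\begin{theorem}[Braidings for an arbitrary metric]\label{thm:sigma}
A metric that admits a QLC satisfies
\begin{equation}\label{eq:square}
g_{xw}-g_{xy}=g_{yz}-g_{yx}\qquad\text{on every four-cycle }(x,y,z,w).
\end{equation}
If \eqref{eq:square} holds, then $q\mapsto\sigma_q$ is a bijection from the solutions of
\begin{equation}\label{eq:main}
L_{xyz}=t_{xz}L'_{xyz}\qquad\text{on every two-path}
\end{equation}
to the QLC braidings. Each of these is invertible, and is $*$-compatible exactly when $q_{yx}=\overline{q_{xy}}$ for all arrows.
\end{theorem}

\begin{proof}
Start with arbitrary $L$ in \eqref{eq:tor}. Both sides of the first equation in \eqref{eq:met} are supported on paths $(x,w,z,y)$ with $w,y\in N_{xz}$. Their coefficients agree when
\[
\sum_{j\in N_{xz}}(L_{xjz}-\delta_{wj})\,g_{xj}(L_{jxy}-\delta_{xz})=\delta_{wy}g_{yz}.
\]
The first factor is the $(w,j)$ entry of the matrix $S_{xz}=\one\ell^T-I$ of $\sigma$ on the paths from $x$ to $z$, where $\ell_j=L_{xjz}$. The equation therefore says that $S_{xz}$ is invertible and prescribes its inverse. Now $S_{xz}\one=t_{xz}\one$, and $S_{xz}^{-1}=t_{xz}^{-1}\one\ell^T-I$ when $t_{xz}\ne0$. So the equation is equivalent to $t_{xz}\neq0$ together with
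\begin{equation}\label{eq:cross}
g_{xw}(L_{wxy}-\delta_{xz})+\delta_{wy}g_{yz}=g_{yz}L_{xyz}/t_{xz}\qquad(w,y\in N_{xz}).
\end{equation}
The case $z=x$ shows that $L$ has the form \eqref{eq:L}, with $q_{xy}=g_{xy}+g_{yx}L_{xyx}/t_{xx}$. Clearly \eqref{eq:L} determines $q$ from $L$.

Now let $L$ have the form \eqref{eq:L}. For $w=y$, the left side of \eqref{eq:cross} is $g_{yz}L'_{xyz}$, so we obtain \eqref{eq:main}. For $w\ne y$, the left side exceeds this by
\[
(1-\delta_{xz})(g_{xw}-g_{xy})-(g_{yz}-g_{yx}).
\]
This is zero if $x=z$, and otherwise its vanishing is \eqref{eq:square}. The condition $t_{xz}\ne0$ follows from \eqref{eq:main}, because $t_{xz}=0$ would make every $L_{xyz}$ zero and so give $t_{xz}=-1$.

Finally, $\sigma_q^{-1}$ and $\dagger\sigma_q\dagger$ have the form \eqref{eq:tor}, with coefficients $L'_{xyz}$ and $\overline{L_{zyx}}$ respectively. These agree exactly when $q_{xy}=\overline{q_{yx}}$.
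\end{proof}

\subsection{Moduli of $\alpha$}

\begin{theorem}\label{thm:alpha}
Let $\sigma_q$ be a QLC braiding and let $\alpha$ be as in \eqref{eq:tor}. Then $(\sigma_q,\alpha)$ is a QLC if and only if
\begin{equation}\label{eq:alpha}
g_{xz}a_{xz}=-t_{xz}\,g_{xy}a_{yx}\qquad\text{on every ordered triangle }(x,y,z).
\end{equation}
If $\sigma_q$ is $*$-compatible, this QLC is $*$-preserving exactly when $a_{yx}=-t_{yx}\overline{a_{xy}}$ for all arrows in triangles.
\end{theorem}

\begin{proof}
Fix an arrow $xz$ in a triangle. On the paths $(x,y,z,x)$, the second equation in \eqref{eq:met} reads $g_{xz}a_{xz}\one+S_{xz}v=0$, where $v_y=g_{xy}a_{yx}$. Since $S_{xz}^{-1}\one=\one/t_{xz}$, this is \eqref{eq:alpha}. For the last claim, compare $\sigma\dagger\alpha(\omega_{xy})=\overline{a_{xy}}\,t_{yx}P_{yx}$ with $\alpha(\omega_{xy}^*)=-a_{yx}P_{yx}$.
\end{proof}

Equation \eqref{eq:alpha} prescribes a nonzero ratio along each edge of $D(G)$. Call a component \emph{balanced} if these ratios multiply to one around each of its cycles. A balanced component carries one free parameter, while $a$ vanishes on every other component. Over $\F_2$ all components are balanced.

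\subsection{Eulerian and co-Eulerian geometries}
Note that $g$ is locally conformal when $g_{yx}=g_{yz}$ for all $y\in N_{xz}$ with $m_{xz}\ge2$. Such a metric satisfies \eqref{eq:square}.

\begin{lemma}\label{lem:conf}
Suppose that \eqref{eq:square} holds. If $g_{yx}=g_{yz}$ at one corner $y$ of a four-cycle, then the same equality holds at all four corners. It holds whenever $y\in N_{xz}$ and $m_{xz}\ge3$. In particular, $g$ is locally conformal if $G$ has no isolated square.
\end{lemma}

\begin{proof}
By \eqref{eq:square}, the differences at adjacent corners agree up to sign. Let $y,y',y''\in N_{xz}$ be distinct, with $x\ne z$. Applying \eqref{eq:square} to $(x,y'',z,y)$ and $(x,y'',z,y')$ gives $g_{xy}=g_{xy'}$. This is the equality at the corner $x$ of the cycle $(x,y,z,y')$, so it also holds at $y$.
\end{proof}

\begin{theorem}[The two types]\label{thm:types}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
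\item The function $q=0$ gives a QLC braiding if and only if $g$ is locally conformal and
\begin{equation}\label{eq:euler}
\sum_{y\in N(x)}\frac{g_{xy}}{g_{yx}}=-2\qquad(x\in V).
\end{equation}
\item Let $g$ be locally conformal. Then $\sigma_q$ is a QLC braiding if and only if
\begin{align}
\frac{q_{yz}}{g_{yz}}&=\tau_{xz}\frac{q_{xy}}{g_{yx}}
\quad(x\ne z,\ y\in N_{xz}),\qquad\text{where}\quad
\tau_{xz}=\sum_{j\in N_{xz}}\frac{q_{jz}}{g_{jz}}-1,\label{eq:codeg}\\
q_{yx}-g_{xy}&=t_{xx}(q_{xy}-g_{xy})\quad(y\in N(x)).\label{eq:ret}
\end{align}
\item Let $g$ be locally conformal and let $\sigma_q$ be a QLC braiding. If $G$ has a vertex of degree at least three, or if $\sigma_q$ is $*$-compatible, then $q$ is either zero or nowhere zero.
\end{enumerate}
\end{theorem}

\begin{proof}
We begin with (ii). For $x=z$, equation \eqref{eq:main} is \eqref{eq:ret}. For $x\ne z$ and $m_{xz}\ge2$, local conformality turns it into \eqref{eq:codeg}. For $x\neq z$ and $m_{xz}=1$ it reads $(L_{xyz}-1)(L'_{xyz}-1)=1$, that is,
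\begin{equation}\label{eq:single}
\Bigl(\frac{q_{yz}}{g_{yz}}-1\Bigr)\Bigl(\frac{q_{xy}}{g_{yx}}-1\Bigr)=1.
\end{equation}
This is again \eqref{eq:codeg}.

For (i), note that $q=0$ always solves \eqref{eq:codeg}. It solves \eqref{eq:ret} exactly when all $t_{xx}=1$, which is \eqref{eq:euler}. It remains to see that local conformality is necessary. By Lemma~\ref{lem:conf}, a failure has $x\ne z$, $N_{xz}=\{y,w\}$, $g_{yx}\ne g_{yz}$ and $g_{wx}\ne g_{wz}$. With $q=0$, equation \eqref{eq:main} gives $t_{xz}=-g_{yz}/g_{yx}=L_{xyz}-1$. Hence $0=L_{xwz}=1-g_{wz}/g_{wx}$, a contradiction.

For (iii), we have $\tau_{xz}\neq0$, since otherwise \eqref{eq:codeg} gives $\tau_{xz}=-1$. Thus $q_{xy}=0$ if and only if $q_{yz}=0$, whenever $x\ne z$. Consider the equivalence relation on arrows generated by these pairs. At a vertex of degree $s\ge3$, the pairs of an incoming and an outgoing arrow form $K_{s,s}$ minus a perfect matching. This graph is connected, so all arrows at that vertex are equivalent. Under either hypothesis there is therefore an edge whose two arrows have $q$ both zero or both nonzero. Every other arrow at an end of this edge is equivalent to one of those two. The same alternative then holds on all adjacent edges, and so on all of $G$.
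\end{proof}

We call the braiding \emph{Eulerian} if $q=0$ and \emph{co-Eulerian} if $q$ is nowhere zero. Explicitly,
\[
\sigma_0(\omega_{xyz})=-\frac{g_{yz}}{g_{yx}}\,\omega_{xyz}-\delta_{xz}\frac{g_{xy}}{g_{yx}}P_{xx}.
\]
For $f:V\to k^\times$, the metric $g_{xy}=1/f_x$ is locally conformal and \eqref{eq:euler} becomes $Af=-2f$. In this case $t_{xz}=-1$ for $x\neq z$, so the maps $\alpha$ form the space $k^d$.

\begin{remark}
Over $\F_2$ we have $t_{xx}=1$, so \eqref{eq:ret} makes $q$ symmetric and $\sigma_q$ is $*$-compatible. Hence $q=0$ or $q=1$. Equation \eqref{eq:euler} asks for even degrees in the first case, and \eqref{eq:codeg} asks for even codegrees in the second. This is Majid's theorem.

Over any field, with the Euclidean metric, a constant $q\ne0$ is a solution exactly when two conditions hold: $q\,m_{xz}=2$ for all $x\ne z$ with a common neighbour, and either $q=1$ or $(q-1)\deg(x)=2$ for all $x$.
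\end{remark}

\subsection{Sparse graphs, dense graphs and prisms}

\begin{proposition}
Suppose that $G$ has no four-cycle and has minimum degree at least three. A co-Eulerian braiding requires $g$ to be edge-symmetric. For such $g$, the co-Eulerian braidings are exactly $q_{xy}=g_{xy}(1+h_x)$, where $h:V\to k\setminus\{0,-1\}$ satisfies
\[
h_xh_y=1\ \text{ on edges},\qquad \deg(x)=h_x+h_x^{-1}\ \text{ in }k.
\]
\end{proposition}

\begin{proof}
Equation \eqref{eq:single} is imposed for all distinct $x,z\in N(y)$. As $\deg(y)\ge3$, it says that $q_{yz}=g_{yz}(1+h_y)$ and $q_{xy}=g_{yx}(1+h_y^{-1})$ for a single $h_y\ne0$. Here $h_y\ne-1$ because $q$ is nowhere zero. The two descriptions of $q_{xy}$ and of $q_{yx}$ agree when
\[
g_{xy}(1+h_x)=g_{yx}(1+h_y^{-1}),\qquad g_{xy}(1+h_x^{-1})=g_{yx}(1+h_y).
\]
On dividing, these are equivalent to $h_xh_y=1$ and $g_{xy}=g_{yx}$. Then $t_{xx}=\deg(x)/h_x-1$, and \eqref{eq:ret} is the degree condition.
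\end{proof}

\begin{proposition}
Suppose that any two vertices have at least three common neighbours and any three have at least one. Every metric admitting a QLC has the form $g_{xy}=1/f_x$. Its co-Eulerian braidings are exactly $q_{xy}=\kappa h_xh_y$, with $\kappa,h_x\in k^\times$, such that
\[
\kappa\sum_{y\in N_{xz}}f_yh_y=h_x^{-1}+h_z^{-1}\qquad(x\ne z)
\]
and, at each $x$, either $q_{xy}=g_{xy}$ for all $y\in N(x)$ or $\sum_{y\in N(x)}f_y(q_{xy}-g_{xy})=2$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:conf} gives the form of $g$. Let $x\ne z$ and let $i,j\in N_{xz}$ be distinct. By \eqref{eq:codeg}, $q_{xj}/q_{ix}=\tau_{ij}=q_{zj}/q_{iz}$, so $q_{zj}/q_{xj}=q_{iz}/q_{ix}$. As $m_{xz}\ge3$, all these ratios have a single value $c_{xz}$. A common neighbour of $x,z,w$ shows that $c_{xz}c_{zw}=c_{xw}$, so $c_{xz}=h_z/h_x$ for some $h$. Thus $q_{xy}/(h_xh_y)$ agrees on arrows with the same source and on arrows with the same target. It is constant because any two vertices have a common neighbour. The stated conditions are now \eqref{eq:codeg} and \eqref{eq:ret}.
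\end{proof}

The hypotheses of Theorem~\ref{thm:types}(iii) are needed. On a Euclidean cycle of length at least five, $q=0$ on clockwise arrows and $q=2$ on anticlockwise arrows solves \eqref{eq:ret} and \eqref{eq:single}. The next example shows the effect of isolated squares.

\begin{proposition}\label{prop:prism}
Let $H$ be connected and $r$-regular, and put $s=1+\sqrt{r+3}$. Give the prism $H\square K_2$ the edge-symmetric metric equal to $s$ on the two copies of $H$ and to $1$ on the rungs joining them. Then $q=0$ on the copies of $H$ and $q=r+3$ on the rungs gives, with $\alpha=0$, a $*$-preserving QLC over $\C$.
\end{proposition}

\begin{proof}
Opposite edges of any four-cycle have equal weights, so \eqref{eq:square} holds. We check \eqref{eq:main}. For $x=z$ we have $L=L'$ and $t_{xx}=-r+(r+2)-1=1$. For distinct $x,z$ in the same copy of $H$ we have $L=L'=0$. Any other pair with a common neighbour is joined by exactly two paths. Since $r+3=(s-1)^2$, these have $(L,L')=(1-s,s-1)$ and $(s-1,1-s)$. So $t_{xz}=-1$, as required. Finally, $q$ is real and symmetric.
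\end{proof}

Every graph is an induced subgraph of a connected regular graph. So, in contrast with trees, the graphs that admit positive QRGs over $\C$ have no forbidden induced subgraph.

\section{Graph colourings and the existence problem}\label{sec:NP}

We use the classical description of colourings as nowhere-zero solutions of linear equations, as in the critical problem of Crapo and Rota \cite{CR}. The main task is to rule out all unintended metrics and braidings.

\begin{theorem}\label{thm:NP}
From a graph $H$ one can construct in polynomial time a connected graph $G$ such that, for every field $k\ne\F_2$, $G$ admits a QRG over $k$ if and only if $\chi(H)\le|k|$. Hence the existence of a QRG is NP-complete over each finite field other than $\F_2$.
\end{theorem}

\begin{proof}
Take unknowns $X_v,X'_v,Y_v,Y'_v$ for each vertex of $H$, and $Z_{uv}$ for each edge, oriented arbitrarily. Impose
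\[
X_v+Y_v=0,\qquad X'_v+Y'_v=0,\qquad X_u+X'_u+Y_v+Y'_v+Z_{uv}=0.
\]
Every element of $k\neq\F_2$ is a sum of two nonzero elements. Using $X_v+X'_v$ as the colour of $v$, we see that a nowhere-zero solution exists exactly when $\chi(H)\le|k|$.

We identify each equation with its set of unknowns and enlarge the system in two steps. First add unknowns $o,o',j,j',j''$ and the equations
\[
\{o,o'\},\qquad\{o,o',j,j'\},\qquad\{o,o',j,j''\}.
\]
These are solved by $o=j=1$ and $o'=j'=j''=-1$. Then add a new partner for every unknown, and one equation consisting of the set $I$ of all unknowns. It is solved by giving partners opposite values. Neither step affects the existence of a nowhere-zero solution.

Let $G_1$ be the bipartite graph with $I$ on one side and, for each equation, four vertices adjacent to its members on the other. Obtain $G$ by gluing a copy of $K=K_{2,2,2,2}$ to every vertex of $G_1$, along one root vertex of $K$. Let $\varepsilon$ be $1$ on two parts of $K$, including the part of the root, and $-1$ on the other two. Then $A_K\varepsilon=-2\varepsilon$.

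Suppose that $f:I\to k^\times$ is a solution. Extend it by $1,-1,1,-1$ on the four vertices of each equation, so that $A_{G_1}f=0$. Extend it by $f_x\varepsilon$ on the copy of $K$ at $x$. Then $Af=-2f$, so $G$ has an Eulerian geometry.

Conversely, take any QRG on $G$. Each four-cycle lies in $G_1$ or in a copy of $K$. Any two vertices of $I$, and any two of $K$, have codegree at least four. So there is no isolated square, and $g$ is locally conformal. It follows that $g_{xy}=1/f'_x$ on each copy of $K$, for a function $f'$ on that copy. Likewise $g_{xy}=1/f_x$ on $G_1$. At an equation vertex this is immediate. At $i\in I$ it holds because a fixed vertex of the equation $I$ has at least two neighbours in common with every other equation vertex.

Suppose that $q$ is nowhere zero. Let $x,z$ be two vertices of the equation $\{o,o'\}$, and let $x',z'$ be vertices of $\{o,o',j,j'\}$ and $\{o,o',j,j''\}$ respectively. Then
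\[
N_{xz}=N_{x'z}=N_{xz'}=\{o,o'\},\qquad N_{x'z'}=\{o,o',j\}.
\]
Thus $\tau_{xz}=\tau_{x'z}$, and \eqref{eq:codeg} with middle vertex $o$ gives $q_{xo}=q_{x'o}$. The same equation with endpoint $z'$ then gives $\tau_{xz'}=\tau_{x'z'}$. But these differ by $f_jq_{jz'}\ne0$.

By Theorem~\ref{thm:types}, we therefore have $q=0$ and \eqref{eq:euler}. On a copy of $K$, the vector $(A_K+2)f'$ vanishes away from the root. It is orthogonal to $\varepsilon$, so it vanishes at the root too. The copy of $K$ thus contributes exactly $-2$ to \eqref{eq:euler} at its root. Hence $A_{G_1}f=0$, and $f|_I$ is a nowhere-zero solution.

Colourability with any fixed number of at least three colours is NP-complete \cite{GJ}. For finite $k$, the pair $(g,q)$ is a certificate that can be checked by Theorem~\ref{thm:sigma}.
\end{proof}

\section{Asymptotic prevalence over finite fields}

\begin{theorem}\label{thm:prob}
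For every finite field $k=\F_{p^r}$, formula \eqref{eq:prob} holds as $n\to\infty$. Almost every connected graph admitting a QRG over $k$ admits only Eulerian ones.
\end{theorem}

The case $k=\F_2$ is \cite[Proposition 6.1]{Ma:F2}. We fix $k\ne\F_2$ and put $\beta=1-p^{-r}$, so that $\beta\ge2/3$. In this section $G$ is a uniformly random labelled graph on $n$ vertices.

\subsection{Reduction to eigenvectors}

\begin{lemma}\label{lem:reduce}
Outside an event of probability $o(\beta^n)$, the graph $G$ is connected and every QRG on it is Eulerian, with a metric of the form $g_{xy}=1/f_x$.
\end{lemma}

\begin{proof}
By standard binomial estimates, the following hold outside an event of probability $O(0.6^n)$. The graph is connected. All degrees are at least $n/100$, and some vertex $o$ has degree at least $n/3$. Any two disjoint sets of at least $n/400$ vertices have edge density at least $1/4$ between them.

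Put $B_y=\{z:m_{yz}\le2\}$. For large $n$ we have $|B_y|<n/400$. Otherwise a subset $B\subseteq B_y$ of size $\lceil n/400\rceil$ would send at most $2|B|$ edges to $N(y)\setminus B$, contrary to the density bound. Given $y,y'\in N(x)$, choose $z\in N(x)\setminus(B_y\cup B_{y'})$. For a metric admitting a QLC, Lemma~\ref{lem:conf} gives $g_{xy}=g_{xz}=g_{xy'}$. So $g_{xy}=1/f_x$, and by Theorem~\ref{thm:types} it remains to exclude nowhere-zero $q$.

For such $q$ and distinct $x,z\in N(o)$, equation \eqref{eq:codeg} gives $\tau_{xz}=q_{oz}/q_{xo}$ and hence
\[
\frac{q_{yz}}{q_{oz}}=\frac{q_{xy}}{q_{xo}}\quad(y\in N_{xz}),\qquad
\sum_{y\in N_{xz}}f_y\frac{q_{yz}}{q_{oz}}=\frac1{q_{xo}}+\frac1{q_{oz}}.
\]
If $y\notin B_o$, then $b_y=f_yq_{yz}/q_{oz}$ is independent of $z\in N_{yo}$, as the first identity compares any two choices of $z$ with a third. Put $b_y=1$ on $B_o$. Deleting the neighbours of $B_o$ from $N(o)$ leaves at least $n/4$ vertices. Among them choose disjoint sets $U_1,U_2$ of size $s=\lfloor n/8\rfloor$. Then there are scalars $u_x,v_z$ with
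\begin{equation}\label{eq:rare}
\sum_{y\in V}A_{xy}A_{zy}b_y=u_x+v_z\qquad(x\in U_1,\ z\in U_2),
\end{equation}
and $b$ is nowhere zero.

There are $e^{O(n)}$ choices of $(U_1,U_2,b,u,v)$. It suffices to show that \eqref{eq:rare} has probability $e^{-\Omega(n^2)}$ for each of them. We use Odlyzko's observation \cite{Odl} that a uniform $0$--$1$ vector lies in a given affine subspace of codimension $j$ with probability at most $2^{-j}$; indeed, some $j$ coordinates are determined by the others. Let $R=V\setminus(U_1\cup U_2)$. Exposing rows in turn shows that the block $A_{U_1,R}$ has rank less than $s/2$ with probability at most $2^s2^{-(|R|-s)s/2}$. If its rank is at least $s/2$, condition on all edges except those between $U_2$ and $R$. Equation \eqref{eq:rare} confines each of the $s$ independent rows of $A_{U_2,R}$ to an affine subspace of codimension at least $s/2$. This has probability at most $2^{-s^2/2}$.
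\end{proof}

\subsection{Nowhere-zero eigenvectors}
Put $M=A+2I$ over $\F_p$. Call $f:V\to\F_p^m$ \emph{$\delta$-spread} if every nonzero linear functional is nonzero on $f_x$ for at least $\delta n$ vertices $x$. Let $\gamma_m$ be the number of bilinear forms on $\F_p^m$ with $B(u,v)=-B(v,u)$. Thus $\gamma_m=p^{\binom m2}$ for odd $p$, and $\gamma_m=2^{\binom{m+1}2}$ for $p=2$. The next lemma, and the separate treatment of vectors of small support after it, adapt Wood's method for random symmetric matrices \cite{Wood}.

\begin{lemma}\label{lem:fourier}
Fix $m$ and $\delta>0$. Uniformly over $\delta$-spread $f$ and all $h:V\to\F_p^m$,
\[
\Pr(Mf=0)=(\gamma_m+o(1))p^{-mn},\qquad \Pr(Mf=h)=O(p^{-mn}).
\]
\end{lemma}

\begin{proof}
Let $\psi$ be a nontrivial additive character of $\F_p$. Summing over maps $\xi$ from $V$ to the dual of $\F_p^m$, we have
\[
p^{mn}\Pr(Mf=h)=\sum_\xi\psi\Bigl(\sum_x\xi_x(2f_x-h_x)\Bigr)
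\prod_{x<y}\frac{1+\psi(\xi_x(f_y)+\xi_y(f_x))}2 .
\]
Call $\xi$ special if $\xi_x=B(f_x,\cdot)$ for one of the $\gamma_m$ forms $B$. Each special term has modulus one, and equals one when $h=0$. Any term has modulus at most $\vartheta^{N(\xi)}$, where $0<\vartheta<1$ is fixed and $N(\xi)$ counts the pairs with $\xi_x(f_y)+\xi_y(f_x)\ne0$. We claim that $N(\xi)\ge cjn$ for a fixed $c>0$, where $j$ is the Hamming distance from $\xi$ to the nearest special map. The other terms then contribute at most $\gamma_m\sum_{j\ge1}(np^m\vartheta^{cn})^j=o(1)$.

To prove the claim, put $\epsilon=\delta/(2p^{2m})$. Call $(v,\phi)$ popular if it equals $(f_x,\xi_x)$ for at least $\epsilon n$ vertices. Fewer than $\delta n$ vertices have unpopular values, so the popular $v$ span $\F_p^m$. If two popular values, possibly equal, have $\phi(v')+\phi'(v)\ne0$, then $N(\xi)\ge\epsilon n(\epsilon n-1)/2$, which suffices.

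Otherwise $\phi(v')=-\phi'(v)$ for all popular values. Every linear relation among the $v$ then also holds among the corresponding $\phi$. Hence $\phi=B(v,\cdot)$ for a single form $B$ of the required kind. At least $j$ vertices $x$ have $\xi_x\neq B(f_x,\cdot)$, and their values are unpopular. For each of them some popular $(v,\phi)$ has $\xi_x(v)\ne B(f_x,v)=-\phi(f_x)$. So $N(\xi)\ge j\epsilon n$.
\end{proof}

\begin{proposition}\label{prop:eigen}
The probability that $Af=-2f$ has a nowhere-zero solution in $k^V$ is asymptotic to $\gamma_r\beta^n/|\mathrm{GL}_r(\F_p)|$.
\end{proposition}

\begin{proof}
Identify $k$ with $\F_p^r$. Call a subspace of $\F_p^V$ \emph{full} if no coordinate vanishes identically on it. A solution exists exactly when $\ker M$ contains a full subspace of dimension at most $r$. Fix a small $\delta>0$, and call a nonzero vector of $\F_p^V$ \emph{light} if its support has size less than $\delta n$.

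We first bound the expected number of pairs $(f,w)$ with $f:V\to\F_p^r\setminus\{0\}$, $w$ light, $Mf=0$ and $Mw=0$. Given $f$ and $w$, start with $T=\operatorname{supp}w$. If a nonzero functional on the span of $f(V\setminus T)$ is nonzero at fewer than $\delta n$ vertices of $V\setminus T$, add these vertices to $T$, and repeat. Each step lowers the dimension of the span. We end with $|T|\le r\delta n$, and with $f|_{V\setminus T}$ being $\delta$-spread in a subspace of some dimension $1\le m\le r$.

There are $O(e^{\eta n})$ choices of $T$, $w$, $f|_T$ and this subspace, where $\eta\to0$ as $\delta\to0$. There are at most $(p^m-1)^{n-|T|}$ choices for the rest of $f$. The equations $(Mw)_x=0$ for $x\notin T$ involve only edges meeting $T$, and hold with probability at most $2^{-(n-|T|)}$. Given those edges, Lemma~\ref{lem:fourier} for $G-T$ bounds the probability of $Mf=0$ by $O(p^{-m(n-|T|)})$. The expected number of pairs is therefore
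\begin{equation}\label{eq:light}
O\bigl(e^{\eta n}(\beta/2)^{(1-r\delta)n}\bigr)=o(\beta^n)
\end{equation}
for small enough $\delta$.

Let $X_m$ count the full $m$-dimensional subspaces of $\ker M$ that contain no light vector. Their ordered bases are the nowhere-zero $\delta$-spread maps $f:V\to\F_p^m$ with $Mf=0$. For $\delta<1/2$, almost all of the $(p^m-1)^n$ nowhere-zero maps are $\delta$-spread. By Lemma~\ref{lem:fourier},
\[
\E X_m\sim\frac{\gamma_m(1-p^{-m})^n}{|\mathrm{GL}_m(\F_p)|},
\]
which is $o(\beta^n)$ for $m<r$. Let $Y=X_r$ if $\ker M$ has no light vector, and $Y=0$ otherwise. By \eqref{eq:light}, we have $\E Y\sim\E X_r$, and the required probability is $\Pr(Y\ge1)+o(\beta^n)$.

Two distinct subspaces counted by $Y$ span a subspace of dimension $m\le2r$ with no light vector. A basis of it is a $\delta$-spread map $V\to\F_p^m$ that avoids two distinct subspaces of codimension $r$. At most a fraction $\beta-p^{-2r}$ of $\F_p^m$ lies outside two such subspaces. So Lemma~\ref{lem:fourier} gives $\E[Y(Y-1)]=O((\beta-p^{-2r})^n)=o(\beta^n)$. The result follows from
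\[
\E Y-\E[Y(Y-1)]\le\Pr(Y\ge1)\le\E Y.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prob}]
For labelled graphs, combine Theorem~\ref{thm:types}(i), Lemma~\ref{lem:reduce} and Proposition~\ref{prop:eigen}, using $|\mathrm{GL}_r(\F_p)|=p^{\binom r2}\prod_{i=1}^r(p^i-1)$.

The number of isomorphism classes with a property $\mathcal P$ is $2^{\binom n2}\E[\,|\Aut G|\,1_{\mathcal P}]/n!$. A permutation moving $s$ vertices moves at least $s(n-s)+\binom s2-s/2$ pairs. It is thus an automorphism with probability at most $2^{-s(2n-s-2)/4}$, and
\[
\E|\Aut G|-1\le\sum_{s=2}^n n^s2^{-s(2n-s-2)/4}=O(n^42^{-n})=o(\beta^n).
\]
Both assertions therefore pass to isomorphism classes.
\end{proof}

\section{Asymptotic counts over $\F_2$}\label{sec:F2}

\subsection{The number of connections}
Let $e_n$ count the connected Eulerian graphs of order $n$ up to isomorphism. Let $Q_n$ and $Q_{*,n}$ count the QLCs and the $*$-preserving QLCs over $\F_2$, on one representative of each connected graph of order $n$. Each braiding contributes $2^d$ and $2^{d^*}$ respectively. We use the following facts from \cite[Propositions 6.1 and 6.2, Theorem 6.3]{Ma:F2}, the second of which appears in the proof of Proposition 6.1.
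\begin{enumerate}[label=(\alph*)]
\item $e_n\sim2^{\binom{n-1}2}/n!$.
\item A permutation moving $s$ vertices preserves at most a fraction $2^{s-s(2n-s-2)/4}$ of the labelled even-degree graphs.
\item The co-Eulerian braidings contribute $o(e_n)$ to $Q_n$.
\item Almost every connected Eulerian isomorphism class has $d=d^*=1$.
\end{enumerate}
The missing step is a bound on the exponential moments of $d$. For this we use the Ruzsa--Szemer\'edi theorem \cite{RS}: a graph of order $n$ in which every edge lies in exactly one triangle has $o(n^2)$ edges.

\begin{theorem}\label{thm:count}
Fix $u\ge1$. For a uniformly chosen connected Eulerian isomorphism class of order $n$, both $\E u^{d}$ and $\E u^{d^*}$ tend to $u$. Consequently
\[
Q_{*,n}\sim Q_n\sim2e_n,
\]
and almost all QLCs over $\F_2$ are $*$-preserving.
\end{theorem}

\begin{proof}
In any graph, choose one triangle from each component of $D_*(G)$. A triangle in their union has all its edges in one component, so it is one of the chosen triangles. By the Ruzsa--Szemer\'edi theorem there is a sequence $\epsilon_n\to0$ such that
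\begin{equation}\label{eq:RS}
d^*\le\epsilon_nn^2\qquad\text{for every graph of order }n.
\end{equation}

Now let $G$ be a uniform labelled even-degree graph, and write $\E'$ for expectation in this model. Deleting any fixed vertex leaves a uniform labelled graph. Call a set of four vertices \emph{poor} if it has fewer than $n/64$ common neighbours. Let $\nu$ be the largest number of disjoint poor sets.

Fix $j\le n/16$ disjoint four-sets and $\lceil n/2\rceil$ further vertices. The numbers of common neighbours of the four-sets among these further vertices are independent binomial variables, each of mean at least $n/32$. Chernoff's bound and a union bound give $\Pr(\nu\ge j)\le(n^4e^{-n/256})^j$. Since always $\nu\le n/4$, there is $c>0$ such that, for large $n$,
\begin{equation}\label{eq:nu}
\Pr(\nu\ge j)\le e^{-cjn}\qquad\text{for all }j\ge0.
\end{equation}
After decreasing $c$, the probability that $G$ has an independent set of size at least $n/64$ is at most $e^{-cn^2}$.

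Suppose that there is no such independent set. Let $K$ be the union of $\nu$ disjoint poor sets. If $|V\setminus K|\ge4$, then any two edges of $G-K$ lie in a four-set which is not poor. Its common neighbourhood contains an edge, and this forms a $K_4$ with each of the two given edges. So all edges of $G-K$ lie in one component of $D_*(G)$. If $|V\setminus K|<4$, there are at most three such edges. In any other component, every triangle has at least two vertices in $K$, so the component contains an edge inside $K$. With \eqref{eq:RS} this gives
\[
d^*\le3+\min(8\nu^2,\epsilon_nn^2)\le3+\sqrt{8\epsilon_n}\,\nu n.
\]
Using $d\le2d^*$ and \eqref{eq:nu}, we obtain, for every fixed $u\ge1$,
\[
\E'u^d\le u^{2\epsilon_nn^2}e^{-cn^2}+u^6\sum_{j\ge0}\bigl(u^{2\sqrt{8\epsilon_n}}e^{-c}\bigr)^{jn}=O(1).
\]

We pass to isomorphism classes by Burnside's lemma, facts (a) and (b), and the Cauchy--Schwarz inequality:
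\[
\E u^d\le(1+o(1))\sum_{\pi\in S_n}\E'[u^d1_{\pi\in\Aut G}]
\le(1+o(1))(\E'u^{2d})^{1/2}\Bigl(1+\sum_{s=2}^nn^s2^{s/2-s(n-2)/8}\Bigr)=O(1).
\]
This bound also holds with $u^2$ in place of $u$. By (c) and Cauchy--Schwarz, the classes with $(d,d^*)\ne(1,1)$ then contribute $o(1)$ to both $\E u^d$ and $\E u^{d^*}$. This proves the limits. For the counts, take $u=2$ and use the bound $o(e_n)$ for the co-Eulerian contribution.
\end{proof}

\subsection{Degree parity of co-Eulerian graphs}
The degrees of a connected co-Eulerian graph all have the same parity \cite[Proposition 3.10]{Ma:F2}. Let $c_n$ and $o_n$ count the isomorphism classes with even and odd degrees. These are the connected graphs with $A^2=0$ and $A^2=I$ over $\F_2$, respectively.

We compare them with binary self-dual codes. There are $\prod_{i=1}^{m-1}(2^i+1)\asymp2^{\binom m2}$ such codes of length $2m$, and every self-orthogonal code of length $2m$ lies in one \cite[Chapter 19]{MS}. Hou \cite{Hou} proved that their number $\Psi_m$ up to coordinate permutations is asymptotic to this total divided by $(2m)!$.

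\begin{theorem}\label{thm:half}
As $n\to\infty$ through even values,
\[
\frac{c_n}{c_n+o_n}=\frac12+O(n2^{-n/2}),\qquad c_n\asymp\frac{2^{(n-1)^2/4}}{n!}.
\]
\end{theorem}

\begin{proof}
Let $z_n$ count the isomorphism classes of all graphs of order $n$ with $A^2=0$. The image of such an $A$ is self-orthogonal. If $n=2m$, it lies in a self-dual code $C$. If $n=2m-1$, append a zero coordinate, extend to a self-dual code, and shorten at that coordinate. The image then lies in a code $C$ of dimension $m-1$, for which there are at most $2m\Psi_m$ choices up to permutation.

In both cases $A=XBX^T$, where the columns of $X$ are a basis of $C$ and $B$ is alternating. Thus $z_{2m}\le\Psi_m2^{\binom m2}$ and $z_{2m-1}\le2m\Psi_m2^{\binom{m-1}2}$. By Hou's theorem,
\[
z_n=O\bigl(2^{(n-1)^2/4}/n!\bigr)\qquad\text{for all }n.
\]
Conversely, for $n=2m$, every pair $(C,B)$ gives a graph with $A^2=0$. A proportion at least $\prod_{i\ge1}(1-2^{1-2i})>0$ of the alternating matrices $B$ have rank at least $m-1$. The image $W$ of the resulting $A$ has $\dim W^\perp/W\le2$, so it lies in at most three self-dual codes. Hence $z_n\asymp2^{(n-1)^2/4}/n!$ for even $n$.

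Let $J$ be the all-ones matrix. If $n$ is even and $A^2$ is $0$ or $I$, then $AJ=JA$ and $(J+I+A)^2=I+A^2$. So complementation shows that there are also $z_n$ classes with $A^2=I$. The components of these graphs have odd degrees and hence even order. In either family the number of disconnected classes is therefore at most
\[
\sum_{1\le j\le n/2}z_jz_{n-j}=O\Bigl(z_n\sum_{1\le j\le n/2}\binom nj2^{-j(n-j)/2}\Bigr)=O(n2^{-n/2}z_n).
\]
Thus both $c_n$ and $o_n$ equal $z_n(1+O(n2^{-n/2}))$.
\end{proof}

\end{document}
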